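# Optimal anytime regret for three experts and for many experts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be the least constant such that a learner with $n$ experts, not knowing the horizon, can keep its regret below $A_n\sqrt t$ at every time $t$. The only exact value previously known was $A_2=\gamma/2$, where $\gamma=1.3069\ldots$. We prove that $A_3=2\gamma/3$. We also prove that $A_n^2=\frac12(\ln n+\ln\ln n)+O(1)$, which improves both the best upper bound and the best lower bound for many experts. The upper bounds come from explicit algorithms and hold at every time without error terms.

## 1. Introduction

In round $t=1,2,\dots$ a learner chooses a probability vector $p_t\in\mathbb R^n$ as a function of the past. It then sees a gain vector $g_t\in[0,1]^n$. The regret and the minimax anytime constant are
$$
R_t=\max_i\sum_{s\le t}g_{s,i}-\sum_{s\le t}p_s\cdot g_s,\qquad
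A_n=\inf_{\text{learner}}\ \sup_{(g_s)}\ \sup_{t\ge1}\frac{R_t}{\sqrt t}.
$$
When the horizon $T$ is known in advance, the minimax regret is $(F_n+o(1))\sqrt T$ for a constant $F_n\le A_n$.

Define
$$
h(z)=z\int_0^z e^{s^2/2}\,ds-e^{z^2/2}.
$$
This function is even, with $h(0)=-1$ and $h''(z)=e^{z^2/2}$. Let $\gamma=1.3069\ldots$ be its positive zero. For $n\ge2$, let $\gamma_n$ be the unique positive solution of
$$
h(\gamma_n)+(n-1)\,h\Big(\frac{\gamma_n}{n-1}\Big)=0. \tag{1}
$$
In particular $\gamma_2=\gamma$.

### Previous results

The fixed-horizon constant $F_n$ is known for $n\le5$. The case $n=4$ is due to Bayraktar, Ekren and Zhang [1], and $n=5$ to Calder and Drenska [2]. It is classical that $F_n\sim\sqrt{(\ln n)/2}$ [3]. Much less is known about $A_n$.

* **Two experts.** Harvey, Liaw, Perkins and Randhawa [4] proved $A_2=\gamma/2$, answering a question of Luo and Schapire [5].
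* **Three experts.** The best bounds we know of are $0.653\ldots=A_2\le A_3\le\sqrt{\ln3}=1.048\ldots$. The upper bound comes from multiplicative weights with a decreasing learning rate [6].
* **Many experts.** Cai, Gupta, Jiang, Liaw, Mehta, Velegkas and Wang [7] recently proved
$$A_n\le\Big(1+O\big(\sqrt{\ln\ln n/\ln n}\big)\Big)\sqrt{(\ln n)/2}.$$
They note that, for large $n$, no lower bound beyond the fixed-horizon one is known. Harvey, Liaw and Portella had earlier obtained the same leading constant for independent Brownian experts [8] and in a related martingale inequality [9].

### New results

**Theorem 1.** $A_3=\frac23\gamma=0.8712\ldots$. An explicit learner for three experts guarantees $R_t\le\frac23\gamma\sqrt t$ for all $t$.

**Theorem 2.** For every $n\ge2$,
$$\frac{n-1}{n}\,\gamma\le A_n\le\frac{\gamma_n}2 .$$
An explicit learner guarantees $R_t\le\frac12\gamma_n\sqrt t$ for all $t$.

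For example, $0.980<A_4<1.025$.

**Theorem 3.** As $n\to\infty$,
$$A_n^2=\tfrac12\ln n+\tfrac12\ln\ln n+O(1).$$
Consequently $A_n^2-F_n^2=\frac34\ln\ln n+O(1)$.

Thus the relative error $O(\sqrt{\ln\ln n/\ln n})$ in [7] is replaced by its true value, $(\ln\ln n+O(1))/(2\ln n)$. Knowing the horizon strictly helps for all large $n$. All our lower bounds remain valid if the learner is allowed an additive constant in its regret bound. We do not determine $A_n$ exactly for $n\ge4$.

### Method

Bayraktar, Ekren and Zhang [1] build a time-dependent solution from the stationary solution $u$ of the geometrically stopped game. They integrate the rescaled functions $\delta^{-3/2}u(\sqrt\delta\,x)$ against $e^{\delta(T-t)}$ along a complex contour. The learner then follows the gradient of the result.

We write our potentials as a similar superposition over stopping rates, with stationary profiles of the homogeneous equation, real $\delta>0$, and the kernel $e^{-\delta t}$. The weight is then positive, so the required inequalities can be checked one rate at a time, directly in discrete time. For three experts the right profile is
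$$\sum_{i<j}\cosh\frac{y_i-y_j}2-1 .$$

Several other ingredients have precedents. The one-dimensional potential represented by this transform is that of [4]; see also [10, 11]. Its sum over coordinates appears in [8, 9]. Mixing over learning rates is used in [12]. The adversary in Section 5 is the leader-versus-rest adversary of the fixed-horizon theory [13], combined with the square-root stopping boundary of [4, 10]. The lower bound in Theorem 3 uses a new adversary that correlates the experts with the stopping time.

Throughout, we put $v_t=2g_t-\mathbf 1\in[-1,1]^n$, so that
$$2R_t=\max_i\sum_{s\le t}v_{s,i}-\sum_{s\le t}p_s\cdot v_s .$$

## 2. The transform

Let $\mu(d\lambda)=\sqrt{2/\pi}\,\lambda^{-2}d\lambda$ on $(0,\infty)$. For $t\ge0$ define
$$
H(t,x)=\frac1{2\sqrt\pi}\int_0^\infty\frac{e^{-\delta t}\cosh(\sqrt{2\delta}\,x)-1}{\delta^{3/2}}\,d\delta
=\int\big(e^{-\lambda^2t/2}\cosh\lambda x-1\big)\,\mu(d\lambda).
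$$
Then $H(0,0)=0$, and $H(0,x)=+\infty$ for $x\neq0$. For $t>0$, Gaussian integration gives $H(t,0)=-\sqrt t$ and $H_{xx}=t^{-1/2}e^{x^2/2t}$. Since $H$ is even in $x$,
$$H(t,x)=\sqrt t\,h(x/\sqrt t),\qquad H_t+\tfrac12H_{xx}=0 .$$

For $t\ge1$ put
$$
\begin{aligned}
M_t(x)&=\frac{H(t,x+1)+H(t,x-1)}2=\int\big(e^{-\lambda^2t/2}\cosh\lambda\,\cosh\lambda x-1\big)\,\mu(d\lambda),\\
D_t(x)&=\frac{H(t,x+1)-H(t,x-1)}2=\int e^{-\lambda^2t/2}\sinh\lambda\,\sinh\lambda x\ \mu(d\lambda).
\end{aligned}
$$
The function $D_t$ is an odd, continuous, increasing bijection of $\mathbb R$.

**Lemma 4.** For $t\ge1$ and real $w,x,y$:

* (a) $H(t,w+v)\le M_t(w)+vD_t(w)$ for $|v|\le1$, with equality at $v=\pm1$.
* (b) $M_t(w)+(y-w)D_t(w)\le H(t-1,y)$.
* (c) $M_t(x)-H(t,x)\ge M_t(0)-H(t,0)\ge0$.
* (d) $H(t-1,x)-M_t(x)\ge H(t-1,0)-M_t(0)\ge0$.
* (e) $M_t'(x)\le D_t(x)$ for $x\le0$.

*Proof.* Part (a) is convexity of $H(t,\cdot)$.

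For (b), we use the inequality
$$\cosh\lambda+m\sinh\lambda\le e^{\lambda m+\lambda^2/2}\qquad(\lambda,m\in\mathbb R).$$
For $|m|\le1$ this is Hoeffding's lemma for a $\pm1$ variable with mean $m$. For $|m|>1$, the left side is the affine function of $m$ that agrees with the convex function $e^{\lambda m}$ at $\pm1$, so it is at most $e^{\lambda m}$. Now take $m=y-w$, multiply by $e^{\lambda w-\lambda^2t/2}$, average over $\pm\lambda$, subtract $1$, and integrate against $\mu$.

The left sides of (c) and (d) are the $\mu$-integrals of
$$e^{-\lambda^2t/2}(\cosh\lambda-1)\cosh\lambda x\qquad\text{and}\qquad e^{-\lambda^2t/2}(e^{\lambda^2/2}-\cosh\lambda)\cosh\lambda x .$$
Both integrands are nonnegative and are smallest at $x=0$.

Part (e) follows from $\lambda\cosh\lambda\ge\sinh\lambda$ and $\sinh\lambda x\le0$. ∎

## 3. An optimal learner for three experts

Let $\kappa=1/h'(\gamma)$. The tangent lines to $h$ at $\pm\gamma$ give
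$$\kappa H(t,x)\ge|x|-\gamma\sqrt t. \tag{2}$$
For $y\in\mathbb R^3$ write $\bar y=(y_1+y_2+y_3)/3$ and $d_{ij}=(y_i-y_j)/2$. Define
$$
\begin{aligned}
\Phi_t(y)&=\bar y+\frac{2\kappa}3\Big(\sum_{i<j}H(t,d_{ij})-H(t,0)\Big),\\
\Psi_t(y)&=\bar y+\frac{2\kappa}3\Big(\sum_{i<j}M_t(d_{ij})-M_t(0)\Big),\\
Q_{t,i}(y)&=\frac13+\frac\kappa3\sum_{j=1}^3D_t(d_{ij}).
\end{aligned}
$$
The coordinates of $Q_t(y)$ sum to $1$ and are ordered like those of $y$. Some may be negative. The algorithm corrects this by raising the trailing experts.

**Algorithm 1.** Start with $y^0=0$. In round $t$:

1. For $\ell\ge\min_iy^{t-1}_i$, define $w(\ell)_i=\max(y_i^{t-1},\ell)$.
2. Let $\ell_t$ be the least such $\ell$ for which every coordinate of $Q_t(w(\ell))$ is nonnegative.
3. Play $p_t=Q_t(w(\ell_t))$, and set $y^t=w(\ell_t)+v_t$.

The number $\ell_t$ exists by continuity, because $\ell=\max_i y_i^{t-1}$ gives the uniform vector. We establish four inequalities.

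**The potential dominates the maximum.** Suppose, by symmetry, that $y_1$ is the largest coordinate. Apply (2) to $d_{12}$ and $d_{13}$, and use $H(t,d_{23})\ge H(t,0)$. Since $\bar y+\frac23(d_{12}+d_{13})=y_1$, we get
$$\Phi_t(y)\ge\max_iy_i-\tfrac43\gamma\sqrt t. \tag{3}$$

**Advancing time.** Apply Lemma 4(d) to the three pairs. This gives
$$\Psi_t(y)\le\Phi_{t-1}(y). \tag{4}$$

**Raising the trailing experts.** Let $\min_i y_i^{t-1}\le\ell<\ell_t$, and let $i$ satisfy $w(\ell)_i=\ell$. Then $Q_{t,i}(w(\ell))$ is a smallest coordinate of $Q_t(w(\ell))$, so it is negative. Also $d_{ij}\le0$ for every $j$ at the point $w(\ell)$. By Lemma 4(e),
$$\partial_i\Psi_t(w(\ell))=\frac13+\frac\kappa3\sum_jM_t'(d_{ij})\le Q_{t,i}(w(\ell))<0 .$$
The function $\ell\mapsto\Psi_t(w(\ell))$ is continuous and piecewise smooth, and its derivative is a sum of such terms. Hence
$$\Psi_t(w(\ell_t))\le\Psi_t(y^{t-1}). \tag{5}$$

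**The adversary's move.** For all $w\in\mathbb R^3$ and $v\in[-1,1]^3$,
$$\Phi_t(w+v)\le\Psi_t(w)+Q_t(w)\cdot v. \tag{6}$$
By convexity it suffices to check $v\in\{-1,1\}^3$. Evaluate $d_{ij}$ at $w$, and put $\epsilon_{ij}=(v_i-v_j)/2\in\{-1,0,1\}$.

For a pair with $\epsilon_{ij}=\pm1$, Lemma 4(a) is an equality. For a pair with $\epsilon_{ij}=0$, Lemma 4(c) shows that it holds with slack at least $M_t(0)-H(t,0)\ge0$. Two of the three signs $v_i$ agree, so at least one pair is of the second kind. Therefore
$$\sum_{i<j}H(t,d_{ij}+\epsilon_{ij})-H(t,0)\le\sum_{i<j}M_t(d_{ij})-M_t(0)+\sum_{i<j}\epsilon_{ij}D_t(d_{ij}).$$
Since $D_t$ is odd, the last sum equals $\frac12\sum_iv_i\sum_jD_t(d_{ij})$. This proves (6).

Combining (4), (5) and (6) gives $\Phi_t(y^t)\le\Phi_{t-1}(y^{t-1})+p_t\cdot v_t$, and $\Phi_0(0)=0$. Also $y^t\ge\sum_{s\le t}v_s$ coordinatewise. By (3),
$$\max_i\sum_{s\le t}v_{s,i}-\tfrac43\gamma\sqrt t\le\Phi_t(y^t)\le\sum_{s\le t}p_s\cdot v_s .$$
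Thus $R_t\le\frac23\gamma\sqrt t$, which is the upper bound in Theorem 1.

## 4. A learner for any number of experts

Put $z_+=\gamma_n$ and $z_-=-\gamma_n/(n-1)$. Choose $\alpha>0$ and $\theta$ so that the convex function $u(z)=\alpha h(z)+\theta z$ satisfies $u'(z_+)=1$ and $u'(z_-)=0$. Then
$$u(z)\ge u(z_+)+z-z_+\qquad\text{and}\qquad u(z)\ge u(z_-).$$
By (1), $u(z_+)+(n-1)u(z_-)=0$.

Let $U(t,x)=\alpha H(t,x)+\theta x$, which equals $\sqrt t\,u(x/\sqrt t)$ for $t>0$. Apply the first tangent bound to a largest coordinate and the second to all the others. This gives
$$\sum_{i=1}^nU(t,y_i)\ge\max_iy_i-\gamma_n\sqrt t. \tag{7}$$
Let $P_t=\alpha D_t+\theta$, and let $\ell_t$ now denote the unique zero of $P_t$.

**Algorithm 2.** Start with $y^0=0$. In round $t$:

1. Choose $m_t\in\mathbb R$ so that the numbers $w_i=\max(y_i^{t-1}-m_t,\ell_t)$ satisfy $\sum_iP_t(w_i)=1$.
2. Play $p_{t,i}=P_t(w_i)$, and set $y^t=w+v_t$.

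Such an $m_t$ exists because the sum decreases continuously from $+\infty$ to $0$ as $m_t$ increases.

Lemma 4(a) and (b) give
$$U(t,y_i^t)\le U(t-1,y_i^{t-1})+p_{t,i}\,(y_i^t-y_i^{t-1}).$$
We have $y_i^t-y_i^{t-1}\ge v_{t,i}-m_t$, with equality whenever $p_{t,i}>0$. Sum over experts and rounds and use (7):
$$\max_i\sum_{s\le t}(v_{s,i}-m_s)-\gamma_n\sqrt t\le\sum_iU(t,y_i^t)\le\sum_{s\le t}(p_s\cdot v_s-m_s).$$
The terms $m_s$ cancel, so $2R_t\le\gamma_n\sqrt t$. This is the upper bound in Theorem 2.

Since $h\ge-1$, equation (1) gives $h(\gamma_n)\le n-1$. Integration by parts gives $h(z)\sim e^{z^2/2}/z^2$ as $z\to\infty$. Hence
$$4A_n^2\le\gamma_n^2\le2\ln n+2\ln\ln n+O(1). \tag{8}$$

## 5. The lower bound in Theorems 1 and 2

In this section and the next, suppose that some learner guarantees
$$2R_t\le\Gamma\sqrt t+C_0\qquad\text{for all }t\text{ and all gain sequences}, \tag{9}$$
where $\Gamma,C_0\ge0$.

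We define random gains for which one expert $I$ leads by $2S_t$ in cumulative $v$-gain and all the others are tied. Start with $S_0=0$.

* If $S_{t-1}=0$, choose $I$ afresh and uniformly. Put $v_t=2e_I-\mathbf 1$ and $S_t=1$.
* If $S_{t-1}>0$, draw a fair sign $\epsilon$. Put $v_t=\epsilon(2e_I-\mathbf 1)$ and $S_t=S_{t-1}+\epsilon$.

Then $S$ is a reflected simple random walk. In both cases the conditional mean of $v_t$ is a multiple of $\mathbf 1$. So $p_t\cdot v_t-\frac1n\sum_iv_{t,i}$ is a martingale difference. For every bounded stopping time $\sigma$,
$$\frac{2(n-1)}n\,\mathbb E S_\sigma=\mathbb E[2R_\sigma]\le\Gamma\,\mathbb E\sqrt\sigma+C_0. \tag{10}$$

Fix $0<a<\gamma$. For a Brownian motion $W$, let $\tau=\inf\{t:|W_t|\ge a\sqrt{1+t}\}$. For an integer $T$, the process $H(1+t,W_t)$ stopped at $\tau\wedge T$ is a bounded martingale. Hence
$$-1\le h(a)\,\mathbb E\sqrt{1+\tau\wedge T}.$$
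Since $h(a)<0$, it follows that $\mathbb E\sqrt{1+\tau}<\infty$.

Apply (10) to $\sigma_m=\min\{t:S_t\ge a\sqrt{m+t}\}\wedge mT$, and divide by $\sqrt m$. Brownian motion almost surely crosses a smooth boundary immediately after hitting it. So Donsker's theorem shows that the uniformly bounded pairs $(\sigma_m/m,S_{\sigma_m}/\sqrt m)$ converge in law to $(\tau\wedge T,|W_{\tau\wedge T}|)$. Letting $m\to\infty$, and then $T\to\infty$ by dominated convergence, gives
$$\frac{2(n-1)}n\,a\,\mathbb E\sqrt{1+\tau}\le\Gamma\,\mathbb E\sqrt\tau .$$
Let $a\uparrow\gamma$ to obtain $\Gamma\ge2(n-1)\gamma/n$. This completes the proofs of Theorems 1 and 2. ∎

## 6. The lower bound for many experts

Let $\varphi$ be the standard normal density. Take $n$ large, and define $b>2$ by
$$(n-1)\,b^2\varphi(b)=1,\qquad\text{so that}\qquad b^2=2\ln n+2\ln\ln n+O(1). \tag{11}$$
Below, $c$ and $C$ denote positive absolute constants that may change from line to line.

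**Proposition 5.** If (9) holds and $n$ is large, then $\Gamma\ge b-C/b$.

Here is the idea. The game is divided into epochs, in each of which $\sqrt t$ doubles and the game survives with probability $\frac12$. Experts that are moderately far ahead are slightly correlated with the noise that decides survival. As a result, each survival nearly doubles their density. An eventual leader passes through about $\log_2b$ such epochs, so the density of contenders gains a factor of order $b$. This accounts for one factor of $b$ in (11). The other comes from stopping at the first crossing of a high level.

### 6.1 Reduction to continuous time

Let $W,B_1,\dots,B_{n-1}$ be independent Brownian motions. Given progressively measurable processes $\rho_i$ with values in $[0,1]$, put
$$X_i(t)=\int_0^t\rho_i\,dW+\int_0^t\sqrt{1-\rho_i^2}\,dB_i\quad(i<n),\qquad X_n=0. \tag{12}$$

**Lemma 6.** If (9) holds, then $\mathbb E\max_iX_i(\tau)\le\Gamma\,\mathbb E\sqrt\tau$ for every bounded stopping time $\tau$.

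*Proof.* For $t\ge0$ and $x\in\mathbb R^n$, let
$$V(t,x)=\sup\ \mathbb E\big[\max_i(x_i+N_{\sigma,i})-\Gamma\sqrt{t+\sigma}\big].$$
The supremum is over discrete-time martingales $N$ on finite probability spaces, with $N_0=0$ and increments in $[-1,1]^n$, and over bounded stopping times $\sigma$.

If the increments of $N$ are used as the vectors $v_t$, the learner's cumulative $v$-gain is a martingale. So (9) gives $0\le V(0,0)\le C_0$. From the definition,
$$V(t,x)\ge\max_ix_i-\Gamma\sqrt t,\qquad|V(t,x)-V(t',x')|\le\|x-x'\|_\infty+\Gamma\sqrt{|t-t'|}. \tag{13}$$
Concatenating martingales gives $V(t,x)\ge\mathbb EV(t+1,x+\xi)$ for every finitely valued, centered random vector $\xi\in[-1,1]^n$.

The functions $m^{-1/2}V(mt,\sqrt m\,x)$ also satisfy (13). By Arzelà–Ascoli, a subsequence converges locally uniformly to a function $V_\infty$ that satisfies (13) and $V_\infty(0,0)=0$.

Fix a constant vector $\rho\in[0,1]^{n-1}$, and take independent fair signs $\epsilon_0,\dots,\epsilon_{n-1}$. Independently for each $i<n$, let $\xi_i=\epsilon_0$ with probability $\rho_i$ and $\xi_i=\epsilon_i$ otherwise. Let $\xi_n=0$. Then $\xi$ has the same covariance as the Gaussian vector $G_\rho$ given by (12) at time $1$. Iterate the one-step inequality $\lfloor ms\rfloor$ times. The central limit theorem and the uniform Lipschitz bound give
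$$V_\infty(t,x)\ge\mathbb EV_\infty(t+s,x+\sqrt s\,G_\rho).$$

Suppose now that $\rho$ is adapted and constant on each interval of a deterministic grid. Then $V_\infty(t,X(t))$ is a continuous supermartingale, and the claim follows from optional stopping and (13).

A general $\rho$ is a limit in $L^2(dt\times d\mathbb P)$, on bounded time intervals, of such $[0,1]$-valued processes. By Doob's inequality the corresponding processes $X$ converge uniformly in $L^2$. Pass to the limit with $\tau$ fixed. ∎

### 6.2 The adversary

Let $t_k=4^k$. For $k\ge1$, *epoch $k$* is the interval $[t_{k-1},t_k)$. Define
$$W^k(r)=\frac{W(t_{k-1}(1+r))-W(t_{k-1})}{2^{k-1}},\qquad\beta_k(s)=\int_0^{s/(1+s)}\frac{dW^k(r)}{1-r}\quad(s\ge0).$$
The $\beta_k$ are independent standard Brownian motions, and the whole path of $\beta_k$ is known by time $2t_{k-1}$. Put
$$\sigma_k=\inf\{s:\beta_k(s)-s/2=\ln2\},\qquad K=\min\{k:\sigma_k=\infty\}.$$
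The martingale $e^{\beta_k(s)-s/2}$ starts at $1$ and tends to $0$. Hence $\mathbb P(\sigma_k<\infty)=\frac12$ and $\mathbb P(K=k)=2^{-k}$.

We now define $\rho_i$. Consider an epoch $k\le K$, and let $z=X_i(t_{k-1})/2^{k-1}$. If $z\in[2,b/4]$, put $\eta=\min(\sigma_k,z/2)$ and
$$\rho_i\big(t_{k-1}(1+r)\big)=\frac1{(1-r)z}\qquad\text{for }0\le r<1\text{ with }\frac r{1-r}\le\eta .$$
In all other cases, including $t<1$, put $\rho_i(t)=0$. This process is progressively measurable. It is at most $1$ because $1/(1-r)\le1+z/2\le z$.

Conditionally on $W$, the processes $X_1,\dots,X_{n-1}$ are independent and identically distributed. The sequence $Z_k=X_1(t_k)/2^k$ is conditionally a Markov chain, with $Z_0$ standard normal. For $k\le K$, given $W$ and $Z_{k-1}=z$, the variable $2Z_k-z$ has law
$$\mathcal N\Big(\frac{\beta_k(\eta)}z,\ 3-\frac\eta{z^2}\Big)\ \text{ if }z\in[2,b/4],\qquad\mathcal N(0,3)\ \text{ otherwise}. \tag{14}$$
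The variance always lies in $[11/4,3]$.

Let $q_k(z,z')$ be the conditional transition density from $Z_{k-1}$ to $Z_k$. Let $q(z,\cdot)$ be the density of $\mathcal N(z/2,3/4)$. Then $q_k(z,\cdot)=q(z,\cdot)$ for $z\notin[2,b/4]$.

On $\{\sigma_k<\infty\}$ put
$$\Xi_k=1+\sigma_k+\max_{s\le\sigma_k}|\beta_k(s)| .$$
Conditionally on $\sigma_k<\infty$, this variable has finite moments of all orders. Indeed,
$$\mathbb P(s<\sigma_k<\infty)=\mathbb E\big[\tfrac12e^{\beta_k(s)-s/2};\ \sigma_k>s\big]\le\mathbb E\big(\tfrac12e^{\beta_k(s)-s/2}\big)^{1/2}\le e^{-s/8},$$
and $\mathbb P(\max_{r\le s}|\beta_k(r)|>s)\le2e^{-s/2}$. Given $K=k+1$, the variables $\Xi_1,\dots,\Xi_k$ are independent and all have this same conditional law.

### 6.3 Each survival nearly doubles the density

**Lemma 7.** If $k<K$, $z\in[2,b/4]$ and $z'\in\mathbb R$, then with $u=2z'-4z$,
$$\ln\frac{q_k(z,z')}{q(z,z')}\ge\ln2-\frac{C\,\Xi_k^2\,(1+u^2)}z .$$

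*Proof.* Write $\beta=\beta_k(\eta)$, $\omega=3-\eta/z^2$ and $d=(\eta-\beta)/z$. Then
$$2z'-z=3z+u,\qquad 2z'-z-\beta/z=\omega z+u+d .$$
By (14),
$$
\begin{aligned}
\ln\frac{q_k(z,z')}{q(z,z')}&=\frac12\ln\frac3\omega+\frac{(3z+u)^2}6-\frac{(\omega z+u+d)^2}{2\omega}\\
&=\frac12\ln\frac3\omega+\Big(\beta-\frac\eta2\Big)-\frac{(3-\omega)u^2}{6\omega}-\frac{2ud+d^2}{2\omega}.
\end{aligned}
$$
The first term is nonnegative. Both $3-\omega$ and $|d|$ are at most $\Xi_k/z$, so the last two terms together are at least $-C\Xi_k^2(1+u^2)/z$.

If $\sigma_k\le z/2$, then $\beta-\eta/2=\ln2$. Otherwise $\Xi_k>z/2$, and
$$\beta-\eta/2\ge\ln2-\Xi_k\ge\ln2-2\Xi_k^2/z .$$
This proves the lemma. ∎

Write the conditional density of $Z_k$ given $W$ as $f_k\varphi$. Let $L=\lfloor\log_2b\rfloor$.

**Lemma 8.** Let $k\ge L+1$. On $\{K=k+1\}$ there is a $W$-measurable variable $Y\ge0$, with $\mathbb E[Y^2\mid K=k+1]\le C$, such that
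$$f_k(x)\ge b\,e^{-Y}\qquad\text{for all }x\in(b/4,b].$$

*Proof.* We first prove a crude bound valid for all $x$. Let $\nu_j=\mathbb E[Z_j^2\mid W]^{1/2}$. By (14), $\nu_0=1$ and
$$\nu_j\le\tfrac12(\nu_{j-1}+\Xi_j+\sqrt3)\qquad(1\le j\le k).$$
Minkowski's inequality then gives $\mathbb E[\nu_j^4\mid K=k+1]\le C$. Also by (14), $\ln q_j(z,x)\ge-C(x^2+z^2+\Xi_j^2)$. Since $f_j(x)\varphi(x)=\mathbb E[q_j(Z_{j-1},x)\mid W]$ and $\varphi\le1$, Jensen's inequality yields
$$\ln f_j(x)\ge-C(x^2+\nu_{j-1}^2+\Xi_j^2)\qquad(1\le j\le k,\ x\in\mathbb R). \tag{15}$$

Next, the identity $\varphi(z)q(z,x)=\varphi(x)q(x,z)$ gives
$$f_j(x)=\int f_{j-1}(z)\,\frac{q_j(z,x)}{q(z,x)}\,q(x,z)\,dz .$$
Fix $x\in(b/4,b]$. Let $\zeta_0=x,\zeta_1,\dots,\zeta_L$ be an auxiliary Markov chain with kernel $q$. Write $\mathbb E'$ for expectation over this chain alone. Iterating the last formula and applying Jensen's inequality,
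$$\ln f_k(x)\ge\mathbb E'\ln f_{k-L}(\zeta_L)+\sum_{j=1}^L\mathbb E'\ln\frac{q_{k+1-j}(\zeta_j,\zeta_{j-1})}{q(\zeta_j,\zeta_{j-1})}. \tag{16}$$

The variable $\zeta_j$ is normal, with variance less than $1$ and mean
$$m_j=2^{-j}x\in[2^{L-j-2},2^{L-j+1}].$$
The variable $u_j=2\zeta_{j-1}-4\zeta_j$ has law $\mathcal N(0,12)$.

For $j\ge3$ we have $b/4\ge2m_j$. Chebyshev's inequality therefore gives
$$\mathbb P'(\zeta_j\notin[2,b/4])\le C/m_j\qquad(j\ge3),$$
the bound being trivial when $m_j\le4$. Splitting according to whether $\zeta_j\ge m_j/2$, it also gives
$$\mathbb E'[\zeta_j^{-2};\ \zeta_j\ge2]\le5/m_j^2\qquad(j\ge1).$$
By Cauchy–Schwarz, $\mathbb E'[(1+u_j^2)/\zeta_j;\ \zeta_j\ge2]\le C/m_j$.

The logarithm in the $j$-th summand of (16) vanishes when $\zeta_j\notin[2,b/4]$. By Lemma 7, that summand is thus at least
$$\mathbf 1_{\{j\ge3\}}\ln2-C\,2^{j-L}\,\Xi_{k+1-j}^2 .$$
For the first term of (16), use (15) and $\mathbb E'\zeta_L^2\le5$. Since $(L-2)\ln2\ge\ln b-3\ln2$ and $\Xi_j\ge1$, we obtain $\ln f_k(x)\ge\ln b-Y$ with
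$$Y=C\Big(\nu_{k-L-1}^2+\Xi_{k-L}^2+\sum_{j=1}^L2^{j-L}\,\Xi_{k+1-j}^2\Big).$$
This does not depend on $x$. The weights $2^{j-L}$ sum to less than $2$, so Minkowski's inequality gives the moment bound. ∎

### 6.4 A crossing estimate

**Lemma 9.** Let $B$ be a standard Brownian motion, and put $G(s)=B(4e^s)/\sqrt{4e^s}$. For large $b$, every closed interval $I\subset[0,1]$ and every $a\in[b-2,b]$,
$$\mathbb P\Big(B(1)\in(b/4,b],\ \max_{s\in I}G(s)\ge a\Big)\ge c\,|I|\,b\,\varphi(a).$$

*Proof.* We apply the second moment method to
$$\Lambda=\mathbf 1_{\{B(1)\in(b/4,b]\}}\int_I\mathbf 1_{\{G(s)\ge a\}}\,ds .$$
The correlation of $B(1)$ and $G(s)$ is $\frac12e^{-s/2}\in[0.3,0.5]$. Given $G(s)=y\in[a,a+1]$, the variable $B(1)$ has mean in $[0.3(b-2),\,0.5(b+1)]$ and variance at most $1$. For large $b$ it therefore lies in $(b/4,b]$ with probability at least $\frac12$. Hence
$$\mathbb E\Lambda\ge c\,|I|\,\varphi(a)/b .$$

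The process $G$ is stationary, with correlation $r=e^{-s/2}$ at lag $s$. For $0\le s\le1$,
$$\mathbb P(G(0)\ge a,\ G(s)\ge a)\le\mathbb P(G(0)+G(s)\ge2a)\le\frac1a\,\varphi\Big(a\sqrt{\tfrac2{1+r}}\Big)\le\frac{\varphi(a)}a\,e^{-ca^2s}.$$
Integrating gives $\mathbb E\Lambda^2\le C|I|\varphi(a)/b^3$. The claim follows from $\mathbb P(\Lambda>0)\ge(\mathbb E\Lambda)^2/\mathbb E\Lambda^2$. ∎

### 6.5 Proof of Proposition 5

Fix an integer $K_0\ge L+2$. For $1\le j\le\lfloor b\rfloor$ put
$$I_j=[1-2^{1-j},\,1-2^{-j}],\qquad a_j=b-2j/b .$$
Define a bounded stopping time $\tau$ as follows.

* If $K\le L+1$, let $\tau=t_K$.
* If $K>K_0$, let $\tau=t_{K_0}$.
* Otherwise, stop at the first time $t=t_Ke^s$ such that, for some $j$, we have $s\in I_j$ and $\max_iX_i(t)\ge a_j\sqrt t$. If there is no such time, let $\tau=e\,t_K$.

In the third case, let $J$ be the least $j$ for which such a crossing occurs. Put $J=\lfloor b\rfloor+1$ if there is none. Then
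$$\max_iX_i(\tau)\ge\Big(b-\frac{2J^2}b\Big)\sqrt\tau. \tag{17}$$
Indeed, this is immediate if a crossing occurs. If none occurs, the right side is negative, while $X_n=0$.

Condition on $W$, with $K=k+1$ in the third case. An expert with $X_i(t_k)/2^k>b/4$ has $\rho_i=0$ from time $t_k$ onward. Its later increments are therefore those of $B_i$. By Lemma 8, Lemma 9 and Brownian scaling, each expert $i<n$ produces a crossing in $I_j$ with conditional probability at least
$$b\,e^{-Y}\cdot c\,2^{-j}\,b\,\varphi(a_j)\ \ge\ \frac{c\,e^{j-Y}}{n-1}.$$
Here we used (11) and $\varphi(a_j)\ge e^{2j-2}\varphi(b)$.

These $n-1$ experts are conditionally independent. Hence
$$\mathbb P(J>j\mid W)\le\exp(-c\,e^{j-Y})\qquad\text{for all }j\ge1,$$
the left side being zero for $j>\lfloor b\rfloor$. It follows that $\mathbb E[J^2\mid W]\le C(1+Y^2)$, and so $\mathbb E[J^2\mid K=k+1]\le C$.

For $m\le K_0$, the event $\{K=m\}$ has probability $2^{-m}$, and on it $2^m\le\sqrt\tau\le2^{m+1}$. In particular $\mathbb E\sqrt\tau\ge K_0$.

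Now split $\mathbb E[b\sqrt\tau-\max_iX_i(\tau)]$ according to the value of $K$. By (17), each value in the third case contributes at most $C/b$. Since $\max_iX_i\ge0$, each value $K\le L+1$ contributes at most $b$, and so does the event $\{K>K_0\}$. By Lemma 6,
$$(b-\Gamma)\,\mathbb E\sqrt\tau\le\mathbb E\big[b\sqrt\tau-\max_iX_i(\tau)\big]\le(L+2)\,b+\frac{CK_0}b .$$
Divide by $\mathbb E\sqrt\tau\ge K_0$ and let $K_0\to\infty$. This gives $\Gamma\ge b-C/b$. ∎

## 7. Proof of Theorem 3

Proposition 5 and (11) give
$$4A_n^2\ge b^2-C=2\ln n+2\ln\ln n-O(1).$$
Together with (8), this proves the first assertion.

For the comparison with a known horizon, we use the convergence theorem of Drenska and Kohn [14] and the control representation recalled in [1, Section 2]:
$$F_n=\sup_\pi\ \mathbb E\max_i\int_0^1\pi_i\,dW,$$
where $\pi$ ranges over progressively measurable processes with values in $\{0,1\}^n$.

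By Lévy's characterization, each $G_i=\int_0^1(2\pi_i-1)\,dW$ is standard normal. Since $\mathbb EW(1)=0$, we have $2F_n=\sup_\pi\mathbb E\max_iG_i$. Choose $a$ with $\mathbb P(G_1>a)=1/n$, so that $a^2=2\ln n-\ln\ln n+O(1)$. Then
$$2F_n\le a+n\,\mathbb E(G_1-a)_+\le a+1/a .$$
In the other direction, independent fair gains show that $2F_n$ is at least the expected maximum of $n$ independent standard normal variables [3]. This expectation is classically $a+O(1/a)$. Hence
$$F_n^2=\tfrac12\ln n-\tfrac14\ln\ln n+O(1),$$
and the second assertion follows. ∎
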